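# Phase transitions in planar degenerate random environments: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holmes and Salisbury found sharp phase transitions for the backward and communicating clusters of certain non-monotone random directed graphs on $\mathbb Z^2$. We give a short proof of their theorem, critical points included. One separation lemma determines the shape of both kinds of cluster. At the critical points, the original proof adapts the Bezuidenhout–Grimmett dynamic renormalization to two dual lattices. We replace this by a direct planar argument that treats both lattices at once.

## 1 Introduction

Write $\mathsf N,\mathsf E,\mathsf S,\mathsf W$ for the unit vectors $e_2,e_1,-e_2,-e_1$, and $\mathcal E$ for the set of all four. A *degenerate random environment* is an i.i.d. family $(\mathcal G_x)_{x\in\mathbb Z^2}$ of subsets of $\mathcal E$. We draw an arrow from $x$ to $x+e$ for each $e\in\mathcal G_x$, and then say that $x$ *has* $e$. In the model $(A_1,A_2)$, each $\mathcal G_x$ equals $A_1$ with probability $p\in(0,1)$ and $A_2$ otherwise. There are two principal examples.

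**Example 1.1.** The orthant model $(\mathsf{NE},\mathsf{SW})$.

**Example 1.2.** The model $(\mathsf{SWE},\mathsf N)$.

Neither is monotone, since changing the type of a site both adds and removes arrows.

**Definition 1.3.** Write $x\to y$ if a possibly empty sequence of arrows leads from $x$ to $y$. Set
$$\mathcal C_x=\{y:x\to y\},\qquad \mathcal B_x=\{y:y\to x\},\qquad \mathcal M_x=\mathcal B_x\cap\mathcal C_x,$$
and $\theta_-=\mathbb P(|\mathcal B_o|=\infty)$. An infinite $\mathcal M_x$ is *gigantic* if all nearest-neighbour components of its complement are finite.

For $w:\mathbb Z\to\mathbb Z$ let $w_\le=\{(n,k):k\le w(n)\}$, and define $w_>$, $w_\ge$, $w_<$ likewise. Call $w$ an *upper blocking function* (ubf) if no arrow leads from $w_>$ to $w_\le$. Call it a *lower blocking function* (lbf) if no arrow leads from $w_<$ to $w_\ge$.

The transitions occur at the critical values $p_3$ and $p_5$ of directed site percolation on $\mathbb Z^2$ with step sets
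$$S_3=\{-e_1,\ e_2,\ e_2-e_1\},\qquad S_5=S_3\cup\{-e_2,\ -e_1-e_2\}.$$
The first is oriented site percolation on the triangular lattice.

### 1.1 Main results

We prove the following theorem of Holmes and Salisbury [8, Theorems 3.12, 3.13 and 4.9]. "Decreasing" is meant in the weak sense.

**Theorem 1.4.** *In Examples 1.1 and 1.2 we have $\theta_-\in(0,1)$, and the following hold almost surely.*

*(a) In $(\mathsf{NE},\mathsf{SW})$, every infinite $\mathcal B_x$ equals*

- *$\mathbb Z^2$, if $1-p_3\le p\le p_3$;*
- *$w_\le$ for a decreasing ubf $w$, if $p>p_3$;*
- *$w_\ge$ for a decreasing lbf $w$, if $p<1-p_3$.*

*(b) In $(\mathsf{SWE},\mathsf N)$, every infinite $\mathcal B_x$ equals $\mathbb Z^2$ if $p\ge1-p_5$, and equals $w_\le$ for a ubf $w$ if $p<1-p_5$.*

*(c) A gigantic $\mathcal M_x$ exists exactly when $1-p_3\le p\le p_3$ in the first model, and exactly when $p\ge1-p_5$ in the second.*

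We also obtain the general structure theorems of [8] (Propositions 3.2 and 4.1), its bounds on $p_3$ and $p_5$ (Proposition 4.2), and its results for four further models (Section 5).

The use of coalescing paths and the duality with directed percolation are ideas of [8]; we reprove what we need. The simplifications are these.

1. Lemma 2.2 replaces the separate enclosing-circuit arguments for $\mathcal B_x$ and $\mathcal M_x$.
2. Lemma 3.1 gives $\theta_->0$ for all the models together, without computing a transition probability or a drift. It streamlines the boundary walks of [8, Proposition 3.4] and replaces Propositions 3.3 and 3.4 there.
3. Proposition 2.4 shows directly that neither dual model percolates at its critical point.

The third item is the main one. For it, [8] invokes the theorem of Grimmett and Hiemer [6], which rests on the dynamic renormalization of [1], and asserts that the proof extends to $S_3$ and $S_5$. The general framework of [7] also rests on that renormalization, and covers $S_3$ but not $S_5$. The sequel [9] reuses the argument of [8]. The higher-dimensional treatment in [10] leaves the critical point open.

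The closest planar argument is that of Duminil-Copin, Tassion and Teixeira [3]. They obtain a stronger, quantitative result for bond percolation on the oriented square lattice through a Russo–Seymour–Welsh theory. Our proof needs neither that theory nor the seeds and steering of [1]. Its point is that sideways connections need only have probability bounded below, because straight connections are very likely and allow many attempts. Choosing a scale by a crossing probability and applying the square-root trick is familiar from [1, 2, 3]. We also use the idea of Lévy's maximal inequality, and a static block argument as in [4].

Apart from the law of large numbers, recurrence of simple random walk and ergodicity of product measures, we use two standard facts.

- **Harris' inequality.** Under a product measure, increasing events are positively correlated, and so are decreasing events.
- **Comparison** ([11, Theorem 0.0], together with $p_c<1$ for oriented site percolation). There is an $\varepsilon>0$ with the following property. Let $(G_z)_{z\in\mathbb Z^2}$ be events of probability greater than $1-\varepsilon$, such that subfamilies whose index sets are at sup-distance more than $10$ are independent. Then, with positive probability, all $G_z$ occur along some infinite path with steps $e_1,e_2$.

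## 2 The forward clusters $\mathcal C_x$

Our standing hypothesis combines those of [8, Proposition 3.8 and Corollary 3.10].

**(H)** *For some $v\in\{\mathsf N,\mathsf S\}$, each of $\mathsf N,\mathsf E,\mathsf W,v$ belongs to $\mathcal G_o$ with positive probability, and almost surely $\mathcal G_o$ meets both $\{\mathsf W,\mathsf N\}$ and $\{\mathsf E,v\}$.*

Example 1.1 satisfies (H) with $v=\mathsf S$, and Example 1.2 with $v=\mathsf N$.

At each site choose, independently and uniformly, one available arrow from $\{\mathsf W,\mathsf N\}$ and one from $\{\mathsf E,v\}$. Following the first choices from $x$ gives a leftward path, and following the second gives a rightward path. Let $\Gamma_x\subset\mathcal C_x$ be their union.

Almost surely, $\Gamma_x$ meets every column in a nonempty finite interval, and its intervals in adjacent columns share a height. So every other site is either *above* or *below* $\Gamma_x$, and no site above is adjacent to a site below.

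**Lemma 2.1.** *Under (H), almost surely any two of the sets $\Gamma_x$ agree outside finitely many columns.*

*Proof.* Each step of a leftward path increases $x^{[2]}-x^{[1]}$ by one. Compare two such paths at equal values of this quantity. Until they meet they use different sites, so their separation is a non-degenerate lazy simple symmetric random walk. It hits $0$, and the paths then coincide. The same argument applies to rightward paths. ∎

Call a set *absorbing* if no arrow leaves it.

**Lemma 2.2.** *Under (H), almost surely the following holds. If $D$ is absorbing and $Y\subset\mathbb Z^2\setminus D$ is infinite and connected, then $Y$ lies below $\Gamma_y$ for all $y\in D$, or above $\Gamma_y$ for all $y\in D$.*

*Proof.* For $y\in D$ we have $\Gamma_y\subset D$, so $Y$ lies on one side of $\Gamma_y$. By Lemma 2.1, only finitely many sites are above one $\Gamma_y$ and below another. ∎

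### 2.1 Percolation

Fix the step set $S_3$ or $S_5$, and let sites be open independently with probability $q\in(0,1)$. A path is *open* if all its sites are. Let $\Theta(q)$ be the probability that an infinite self-avoiding open path starts at $o$. The critical value $q_c=\inf\{q:\Theta(q)>0\}$ is $p_3$ or $p_5$ respectively.

A *barrier* is a doubly infinite open path that visits every column a finite, nonzero number of times.

**Lemma 2.3.** *A barrier exists with probability $1$ if $\Theta(q)>0$, and with probability $0$ otherwise.*

*Proof.* The second claim is clear. The map $x\mapsto-x$ reverses steps. So by Harris' inequality, with probability at least $\Theta(q)^2$, one infinite self-avoiding open path starts at $o$ and another ends there. Together they form a barrier, because almost surely no column contains an infinite run of open sites. Ergodicity finishes the proof. ∎

**Proposition 2.4.** *For either step set and $q\in(0,1)$, we have $\Theta(q)>0$ if and only if $q>q_c$.*

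*Proof.* By monotonicity, it suffices to assume $\Theta=\Theta(q)>0$ and find $q'<q$ with $\Theta(q')>0$.

We use coordinates $(t,h)$, called time and height.

- For $S_3$, take $(t,h)=(x^{[2]}-x^{[1]},\,x^{[1]}+x^{[2]})$. The steps become $(1,\pm1)$ and $(2,0)$.
- For $S_5$, take $(t,h)=(-x^{[1]},\,x^{[2]})$. The steps become $(1,\pm1)$, $(1,0)$ and $(0,\pm1)$.

Both models are invariant under $h\mapsto-h$ and under translations with even coordinates. A prime on an event denotes its mirror image under $h\mapsto -h$.

Draw a directed segment for each step out of each open site. A *curve* is a concatenation of pieces of these segments, each followed in its own direction. Segments cross only at centres of unit squares, for $S_5$, and turning there amounts to taking the step $(1,0)$. So a curve along which $t\to\infty$ yields an infinite open path.

A *crossing* of a time slab is a curve from its initial line to its final line. Our only topological input is that two crossings meet if their starting heights and their ending heights are in opposite weak order.

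Put $c=q\Theta/8$, and let $\varepsilon$ be the comparison constant. Choose an even $K\ge2$, and then $\delta\in(0,\frac14)$, so that
$$2(1-c)^{K/2}+(11K+7)\delta<\varepsilon. \tag{2.1}$$
By Lemma 2.3 there is an even $m\ge2$ such that
$$\mathbb P(\text{a barrier meets }I)\ge1-\delta^2/2,\qquad\text{where } I=\{0\}\times[-m,m]. \tag{2.2}$$
For a large even $T$, let $R(a)$ be the event that some crossing of the slab $0\le t\le T$ starts in $I$ and ends at height at least $a$.

**Step 1: $\mathbb P(R(3m))\ge1-\delta$ for large $T$.**

Let $F$ be the event that a crossing starts in $I$, but neither $R(3m)$ nor $R'(3m)$ occurs. It depends only on sites with $t\le T$. If $F$ occurs and all sites in $\{T+1,T+2\}\times[-3m,3m]$ are closed, then no curve from $I$ reaches time $T+3$. Hence
$$(1-q)^{12m+2}\,\mathbb P(F)\le\mathbb P(\text{curves from $I$ reach time $T$ but not $T+3$}),$$
and the right side tends to $0$ as $T\to\infty$. By Harris' inequality and (2.2), for large $T$,
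$$\mathbb P(R(3m)^c)^2\le\delta^2/2+\mathbb P(F)\le\delta^2.$$

**Step 2: a scale $L$ with $\mathbb P(R(2L))\ge q\Theta/4$.**

Let $V(a)$ be the event that $[0,T]\times[-a,a]$ contains a crossing. Its probability tends to $1$ as $a\to\infty$, by Lemma 2.3. It tends to $0$ as $T\to\infty$, since two consecutive closed cross-sections block the strip.

Fix an even $T$ so large that Step 1 applies and $\mathbb P(V(6m))<1-\delta$. Let $L$ be the largest even integer with $\mathbb P(V(2L))<1-\delta$. Then $L\ge3m\ge6$, so $3L\ge2(L+2)$ and
$$\mathbb P(V(3L))\ge1-\delta. \tag{2.3}$$

Let $U$ be the event that a curve from $I$ reaches height $2L$ by time $T$. If $U$, $U'$ and $V(2L)$ all fail, no crossing starts in $I$. Harris' inequality gives $\delta\,\mathbb P(U^c)^2\le\delta^2$, so $\mathbb P(U)\ge\frac12$.

On $U$, let $z$ be the earliest site at height $2L$ that is reached from $I$ through smaller heights. The event that $z$ is a given site depends only on sites that are lower than it and not later than it. If $z$ has time $T$, then $R(2L)$ occurs. Otherwise, conditionally on $z$, two independent things may happen:

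- $z$ is open, with probability $q$;
- a curve from $z+(1,1)$ reaches time $T$ at a height no lower than its start, with probability at least $\Theta/2$ by symmetry.

Together these imply $R(2L)$. Thus $\mathbb P(R(2L))\ge q\Theta/4$.

**Step 3: links.**

Define *windows* $I_{i,j}=I+(iT,jL)$. Say that $I_{i,j}$ is *linked* to $I_{i+1,k}$ if the slab between them has both

- a *rising* crossing, which starts below the first window and ends above the second;
- a *falling* crossing, which starts above the first window and ends below the second.

Here "above" and "below" allow the endpoints of the windows.

Translating $R(a)$ down by $2m$ gives a crossing from height at most $-m$ to height at least $a-2m$. Also $2L-2m\ge L+m$. So Steps 1 and 2, reflection and Harris' inequality give
$$\mathbb P(I_{i,j}\text{ is linked to }I_{i+1,j})\ge1-2\delta,\qquad \mathbb P(I_{i,j}\text{ is linked to }I_{i+1,j\pm1})\ge c. \tag{2.4}$$

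A *relay* of $I_{i,j}$ is a point of that window lying on a curve from time $(i-1)T$ to time $(i+1)T$. We claim that if one window is linked to another, then a curve leads from each relay $x$ of the first to each relay $y$ of the second.

A crossing starts at $x$, and it either ends above the second window or meets the rising crossing. So some crossing from $x$ ends above that window. Likewise some crossing from $x$ ends below it. A crossing that ends at $y$ meets the former if it starts at or above $x$, and meets the latter otherwise. This proves the claim.

**Step 4: a finite block.**

Let $G$ be the event that all of the following hold.

1. $I_{i,j}$ has a relay, for $0\le i\le K$ and $|j|\le1$.
2. $I_{i,j}$ is linked to $I_{i+1,j}$, for $0\le i<K$ and $|j|\le1$.
3. For each sign, $I_{i,0}$ is linked to $I_{i+1,\pm1}$ for some $0\le i<K$.
4. For $-1\le i\le K$, the slab $iT\le t\le(i+1)T$ has a crossing within heights $[2L,8L]$ and another within $[-8L,-2L]$. Call these its *guards*.

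Links in slabs with distinct even indices are independent. By (2.2)–(2.4),
$$\mathbb P(G^c)\le3(K+1)\delta+6K\delta+2(1-c)^{K/2}+2(K+2)\delta,$$
which is less than $\varepsilon$ by (2.1). On $G$, Step 3 gives a curve from each relay of $I_{0,0}$ to each relay of $I_{K,1}$ and of $I_{K,-1}$.

The windows above lie in $|h|<2L$. The guards therefore let us choose all the curves required in 1–3 within $|h|\le8L$, as follows.

- From a relay, follow its curve forwards until it first meets a guard, and then follow that guard. Do the same backwards.
- If a rising crossing meets the upper guard, switch to that guard at the first meeting. If the result meets the lower guard, use that guard up to the last meeting. The new crossing is still rising. Treat falling crossings symmetrically.

Thus $G$ depends only on the sites in $[-T-1,(K+1)T]\times[-8L-1,8L+1]$. Its probability is continuous in $q$, so it exceeds $1-\varepsilon$ at some $q'<q$.

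For $(a,b)\in\mathbb Z^2$, let $G_{(a,b)}$ be the translate of $G$ by $a(KT,L)+b(KT,-L)$. Its rectangle meets that of $G$ only if $|a+b|\le2$ and $|a-b|\le16$, so the comparison applies at parameter $q'$. Along an infinite oriented path of occurring events, the relays join up into a curve with $t\to\infty$. Hence $\Theta(q')>0$. ∎

## 3 The backward clusters $\mathcal B_x$

We return to the environment $\mathcal G$ and the original coordinates.

**Lemma 3.1.** *Under (H), $\theta_->0$.*

*Proof.* Let $f_n(k)$ be the least $j\ge k$ such that $(j,-n)$ has $\mathsf N$. Starting from $l_0=r_0=0$, put
$$r_n=f_n(r_{n-1}),\qquad a_n=f_n(l_{n-1}),\qquad l_n=a_n-\mathbf 1\{(a_n-1,-n)\text{ has }\mathsf E\}.$$
Both $(l_n)$ and $(r_n)$ are random walks with integrable increments. Without the indicator, their increments would have the same law. The indicator has mean at least $\mathbb P(\mathsf N\in\mathcal G_o)\,\mathbb P(\mathsf E\in\mathcal G_o)>0$. By the law of large numbers, almost surely $a_n<r_{n-1}$ for all $n$ greater than some $n_0$.

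Let $J_n=\{(k,-n):l_n\le k<r_n\}$. For $n>n_0$ this set is nonempty, and each of its sites connects to $J_{n-1}$. Indeed, if $k=a_n-1$, first step east. From $k\ge a_n$, step west until reaching a site $(j,-n)$ that has $\mathsf N$, which (H) permits. Then $l_{n-1}\le a_n\le j<r_n$, and the definition of $r_n$ forces $j<r_{n-1}$. Now step north.

So infinitely many sites connect to the finite set $J_{n_0}$, and almost surely some $\mathcal B_x$ is infinite. Translation invariance gives $\theta_->0$. ∎

**Proposition 3.2.** *Under (H), exactly one of the following has probability one.*

*(i) There is no blocking function, and every infinite $\mathcal B_x$ is $\mathbb Z^2$.*

*(ii) There is a ubf, and every infinite $\mathcal B_x$ is $w_\le$ for some ubf $w$.*

*(iii) There is an lbf, and every infinite $\mathcal B_x$ is $w_\ge$ for some lbf $w$.*

*If (H) holds with $v=\mathsf S$, all blocking functions are decreasing. If it holds with $v=\mathsf N$, there is almost surely no lbf.*

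*Proof.* Suppose $\mathcal B_x$ is infinite and $D=\mathbb Z^2\setminus\mathcal B_x$ is nonempty. Since $D$ is absorbing and $\mathcal B_x$ is connected, Lemma 2.2 applies.

Suppose $\mathcal B_x$ lies below $\Gamma_y$ for all $y\in D$. Then $D$ meets every column, and contains everything vertically above each of its sites. So $\mathcal B_x=w_\le$ for some $w:\mathbb Z\to\mathbb Z\cup\{-\infty\}$. Almost surely every vertical half-line contains a site with $\mathsf E$ and a site with $\mathsf W$. Finiteness of $w$ therefore spreads from the column of $x$ to all columns, and $w$ is a ubf. In the other case of Lemma 2.2, the same reasoning gives $\mathcal B_x=w_\ge$ for an lbf $w$.

By ergodicity, a ubf exists with probability $0$ or $1$. If it is $1$, the law of $\sup\{w(n):w\text{ a ubf}\}$ is invariant under adding $1$, so this supremum is $+\infty$ for every $n$. Every $x$, and hence every $\mathcal B_x$, then lies in $w_\le$ for some ubf $w$. This leaves only the shape in (ii). Similarly, the existence of an lbf gives (iii). These cases exclude each other by Lemma 3.1, and if neither occurs we have (i).

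If $w$ is an lbf, then $(n,w(n)-1)$ lacks $\mathsf N$. So it has $\mathsf W$, which forces $w(n-1)\ge w(n)$. When $v=\mathsf N$ it also has $\mathsf E$, so $w$ is constant and a whole row lacks $\mathsf N$. This has probability zero.

If $w$ is a ubf and $v=\mathsf S$, then $(n,w(n)+1)$ lacks $\mathsf S$. So it has $\mathsf E$, which forces $w(n+1)\le w(n)$. ∎

Next comes the duality of [8], under a hypothesis like that of [10].

**Lemma 3.3.** *Consider a model with two values $A$ and $A'\supset\mathcal E\setminus A$, where $A$ is $\mathsf{NE}$ or $\mathsf N$. Call $x$ open if $\mathcal G_x=A$. Use the steps $S_3$ when $A=\mathsf{NE}$, and $S_5$ when $A=\mathsf N$. Then a ubf exists if and only if a barrier exists.*

*Proof.* Let $w$ be a ubf. Each $(n,w(n)+1)$ lacks $\mathsf S$, so it is open. We join it to $(n-1,w(n-1)+1)$ by an open path.

- If $w(n-1)=w(n)$, step west.
- If $w(n-1)>w(n)$, climb to $(n,w(n-1))$ and step north-west. The sites climbed lack $\mathsf W$, so they are open.
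- If $w(n-1)<w(n)$, step south-west and descend. The sites visited in column $n-1$ lack $\mathsf E$, so they are open and $A=\mathsf N$. These steps are therefore allowed.

The concatenation is a barrier.

Conversely, a barrier meets each column $n$ in an interval. Let $w(n)+1$ be its lowest height. We check that any $(n,k)\in w_>$ with a neighbour in $w_\le$ lies on the barrier. This is clear if the neighbour is $(n,k-1)$. Suppose it is $(n',k)$, so that $k\le w(n')$. The barrier's step between these two columns has height at least $k+1$ in column $n'$, hence at least $k$ in column $n$. So the interval in column $n$ contains $k$.

Thus $(n,k)$ is open, and lacks $\mathsf S$ and $\mathsf W$. If $A=\mathsf N$, it also lacks $\mathsf E$. If $A=\mathsf{NE}$, the barrier never descends, so $w$ is decreasing and $n'=n+1$ is impossible. In either case no arrow enters $w_\le$. ∎

*Proof of Theorem 1.4(a), (b).* Lemma 3.1 gives $\theta_->0$. No arrow belongs to both local configurations, so with positive probability no neighbour points at $o$. Thus $\theta_-<1$.

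By Lemmas 2.3 and 3.3 and Proposition 2.4, a ubf exists exactly when $p>p_3$ in Example 1.1, and exactly when $1-p>p_5$ in Example 1.2. In Example 1.1, the symmetry $x\mapsto-x$ shows that an lbf exists exactly when $1-p>p_3$. In Example 1.2 there is no lbf, since $v=\mathsf N$. Now apply Proposition 3.2. ∎

## 4 The communicating clusters $\mathcal M_x$

The next result completes the proof of Theorem 1.4.

**Proposition 4.1.** *Under (H), a gigantic $\mathcal M_x$ exists almost surely in case (i) of Proposition 3.2, and with probability zero in the other cases.*

*Proof.* A gigantic $\mathcal M_x$ meets every infinite connected set, and so meets every $\Gamma_y$. Hence $\mathcal B_x=\mathbb Z^2$, which is possible only in case (i).

In case (i), let $M=\{x:\mathcal B_x=\mathbb Z^2\}$. This set is absorbing, and equals $\mathcal M_x$ for each $x\in M$. By Lemma 3.1 and ergodicity of the vertical shift, every site has sites of $M$ both above and below it in its column. So no site lies on the same side of all $\Gamma_y$, $y\in M$. By Lemma 2.2, the complement of $M$ has no infinite component. ∎

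Both $p_3$ and $p_5$ are less than $1$, since both step sets contain $-e_1$ and $e_2$. We finish with the lower bounds of [8, Theorems 4.11 and 4.12]. We derive them by bounding the speeds of the edges of a cluster, a classical method [4, 5], instead of constructing open cycles. The sharper bound $p_3\ge0.5730$ of [9] is not reproved here.

**Proposition 4.2.** *$p_3\ge0.5466$ and $p_5\ge0.4311$.*

*Proof.* Suppose $\Theta(q)>0$. We bound the heights, in column $-n$, of any open path from $o$ by $b_n\le k\le u_n$. Start with the ends $b_0,u_0$ of the vertical run of open sites containing $o$, or with $0$ if $o$ is closed.

Let $u_n$ be the top of the highest open run in column $-n$ that contains a height at most $u_{n-1}+1$. This is a random walk with drift
$$\alpha=\frac q{1-q}-\frac{(1-q)^2}{q}.$$
For $S_3$, let $b_n$ be the lowest open height in column $-n$ that is at least $b_{n-1}$. Its drift is $(1-q)/q$. For $S_5$, define $b_n$ as the mirror image of $u_n$, with drift $-\alpha$.

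With positive probability $b_n\le u_n$ for all $n$. So the law of large numbers forces
$$q^2\ge(1-q)^2(2-q)\quad\text{for }S_3,\qquad q^2\ge(1-q)^3\quad\text{for }S_5.$$
These are the two cubics of [8]. The first inequality fails at $q=0.5466$.

The second gives only $p_5\ge0.4301$, slightly less than the value printed in [8]. To reach that value, modify the recursion for $S_5$ as follows. For odd $n$, consider the event that

- $u_n\le u_{n-1}+1$, and the three sites just below height $u_n$ in column $-n$ are closed;
- among the heights $u_n-3,\dots,u_n+1$ in column $-n-1$, only $u_n-2$ is open.

It has probability $(1-q^2)(1-q)^7q$. On this event the site at height $u_{n+1}=u_n-2$ has five closed predecessors, so no open path from $o$ visits it. We may then lower $u_{n+1}$ to the next open height, which lowers it by $1+1/q$ on average.

The increments over pairs of columns remain i.i.d., now with mean $2\alpha-(1+q)^2(1-q)^8$. At $q=0.4311$ this is less than $0.0141-0.0224<0$. By symmetry the modified lower bound drifts upwards, so $\Theta(0.4311)=0$. ∎

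## 5 Model summary

The table lists the models of [8, Theorem 4.9] and the case of Proposition 3.2 that applies. By Proposition 4.1, the column for case (i) is also the exact range of $p\in(0,1)$ for which a gigantic $\mathcal M_x$ exists.

| Model | Case (i) | Case (ii) | Case (iii) |
|---|---|---|---|
| $(\mathsf{NE},\mathsf{SW})$ | $1-p_3\le p\le p_3$ | $p>p_3$ | $p<1-p_3$ |
| $(\mathsf{SWE},\mathsf N)$ and $(\mathcal E,\mathsf N)$ | $p\ge1-p_5$ | $p<1-p_5$ | never |
| $(\mathsf{SWE},\mathsf{NE})$ and $(\mathcal E,\mathsf{NE})$ | $p\ge1-p_3$ | $p<1-p_3$ | never |
| $(\mathsf{WE},\mathsf{NS})$ | always | never | never |

Every model after the first satisfies (H) with $v=\mathsf N$, and so has no lbf. The second and third rows follow from Lemmas 2.3 and 3.3 and Proposition 2.4, with $q=1-p$. In the last row, reflection in the horizontal axis excludes a ubf as well.
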